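\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{O(e^{-\varepsilon|k|})}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks[4]

\begin{document}

\begin{frontmatter}

\title{One spectrum determines an analytic deformation of the radial
oscillator or Darboux-P\"oschl-Teller potential up to Darboux
transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deform the radial oscillator and the trigonometric
Darboux-P\"oschl-Teller (DPT) potential by an arbitrary analytic function
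of the sinusoidal coordinate. We prove that two such deformations with
infinitely many energy levels in common are related by finitely many
Darboux transformations. In the DPT case the couplings are assumed to
satisfy $g\pm h\notin\Z$. We then determine the deformations whose levels
$E_n$ are an algebraic function of $n$, for all couplings except the DPT
case with both $g$ and $h$ half odd integers. They are exactly the
potentials solved by exceptional Laguerre and Jacobi polynomials.
Rationality of the potential and polynomiality of the eigenfunctions are
thus consequences of the spectrum.
\end{abstract}

\begin{keyword}
exceptional orthogonal polynomials \sep inverse spectral problem \sep
Darboux transformation \sep exact solvability
\end{keyword}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{intro}

Bochner's theorem \cite{bochner} lists the second order operators which
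have a polynomial eigenfunction of every degree. If finitely many degrees
may be absent, one also finds the {\em exceptional\/} orthogonal
polynomials \cite{gomez,quesne}. Odake and Sasaki
\cite{os16,os19,os25} constructed infinitely many families of them from
rational deformations of the radial oscillator and of the trigonometric
Darboux-P\"oschl-Teller (DPT) potential. These deformations leave the
energy levels unchanged, and it is natural to ask which other deformations
do so. The known completeness theorems assume that the potential or the
eigenfunctions have a closed form. An operator with polynomial
eigenfunctions of all but finitely many degrees is a Darboux transform of a
classical one \cite{ggm,gfgm}, and the Jacobi case is worked out in
\cite{gfgm2}. Other classifications start from a rational potential with
trivial \cite{oblomkov,mr,zhou} or rigid \cite{combot} monodromy.

Chalykh and Veselov \cite{cv} asked a question about the levels alone:
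which rational potentials on a half line have an equidistant spectrum? They
conjectured that the radial oscillator is the only one, and the potentials
of \cite{os16,os19} show that there are more. Without rationality,
inverse spectral theory suggests that no short answer exists. In general
two spectra are needed to fix a potential \cite{borg}, and the potentials
with one given spectrum form infinite dimensional families
\cite{mt,levitan,pt}.

In this Letter we show that there is a short answer as soon as the
deformation is analytic in the sinusoidal coordinate, end points included.
In this infinite dimensional class, infinitely many levels determine the
Hamiltonian up to finitely many Darboux transformations
(Theorem~\ref{thm:pair}). Neither Hamiltonian has to be solvable. As a
consequence we obtain a Bochner type theorem whose hypothesis concerns only
the eigenvalues: if $E_n$ is an algebraic function of $n$, the
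eigenfunctions are given by exceptional Laguerre or Jacobi polynomials
(Theorem~\ref{thm:alg}). Some resonant DPT couplings are excluded, as
specified in the statements.

The proof has three steps. The levels determine a formal WKB period.
Analyticity makes the WKB approximation exponentially accurate, so that
Carlson's theorem turns equality of formal periods into exact equality of
monodromy data. Liouville's theorem in the energy variable then produces a
differential intertwining operator. The tools are classical. We use WKB
periods and Stokes multipliers as in \cite{voros,sibuya}, an iteration with
exponentially small remainder as in \cite{neishtadt}, and the Liouville
argument familiar from proofs of Borg's theorem. Ambarzumian's theorem
\cite{ambar} is the prototype of rigidity from one spectrum, and spectral
asymptotics were used to determine analytic objects in \cite{zelditch}.

The plan is as follows. Section two introduces the deformations and states
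the theorems. Section three recovers the monodromy from the spectrum.
Section four constructs the Darboux transformations and the polynomials.
The last section contains a summary and comments on the hypotheses.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytically Deformed Shape Invariant Potentials}
\label{setting}

We consider the Hamiltonians
\begin{equation}
  \cH=-\partial_x^2+V(x),\qquad V(x)=V_0(x)+R\bigl(\eta(x)\bigr),
  \label{ham}
\end{equation}
where $\eta$ is the sinusoidal coordinate and $R$ is real on its range.
As in \cite{os19}, the letters L and J label the two cases.
\\[3pt]
{\bf radial oscillator} (L): $0<x<\infty$, $g>-\frac12$,
\begin{equation}
  \eta=x^2,\quad V_0=x^2+\frac{g(g-1)}{x^2},\quad
  \phi_0=x^ge^{-x^2/2},\quad \cE_n=4n+2g+1,
\end{equation}
and $R$ is holomorphic near $[0,\infty]$ in the Riemann sphere, the point
$\eta=\infty$ included.
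\\[3pt]
{\bf trigonometric DPT} (J): $0<x<\frac{\pi}{2}$, $g,h>-\frac12$,
\begin{align}
  &\eta=\cos2x,\quad V_0=\frac{g(g-1)}{\sin^2x}+\frac{h(h-1)}{\cos^2x},
  \nonumber\\
  &\phi_0=(\sin x)^g(\cos x)^h,\quad \cE_n=(2n+g+h)^2,
\end{align}
and $R$ is holomorphic near $[-1,1]$.

\medskip
For $R=0$ we take the self-adjoint operator $\cH_0$ with eigenvalues
$\cE_n$ and eigenfunctions $\phi_0$ times a Laguerre or Jacobi polynomial
in $\eta$. We call its bounded perturbation \eqref{ham} an {\em analytic
deformation\/} of $\cH_0$. Its eigenvalues $E_0<E_1<\cdots$ satisfy
\begin{equation}
  |E_n-\cE_n|\le\sup_x|R(\eta(x))|
  \label{minmax}
\end{equation}
by the min-max principle. Near $x=0$ its eigenfunctions are $x^g$ times an
even holomorphic function, and similarly near $x=\frac{\pi}{2}$ with
exponent $h$.

Class J is the general analytic version of the Jacobi operator. Indeed, let
$p\,\partial_z^2+q\,\partial_z+r$ have real analytic coefficients on a
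closed interval. Suppose that $p>0$ inside, and that at both ends $p$ has a
simple zero and $q/p'>0$. The Liouville transformation brings this operator
to a constant multiple of \eqref{ham}.

Call a function {\em admissible\/} if it is meromorphic near the real axis
and, in addition, meromorphic at $x=\infty$ (L) or $\pi$-periodic (J).
A {\em Darboux step\/} is the passage
\begin{equation}
  (-\partial_x-u)(\partial_x-u)+\lambda\ \longmapsto\
  (\partial_x-u)(-\partial_x-u)+\lambda ,
  \label{step}
\end{equation}
with $u$ odd and admissible and $\lambda\in\mathbb{C}$. Two Hamiltonians
are {\em Darboux equivalent\/} if they are joined by an even number of
steps. The intermediate potentials may be complex or singular.

\begin{theorem}
\label{thm:pair}
Let $\cH_1$ and $\cH_2$ be analytic deformations of the same $\cH_0$. In
case {\rm J} assume $g+h\notin\Z$ and $g-h\notin\Z$. If $\cH_1$ and $\cH_2$
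have infinitely many eigenvalues in common, then they are Darboux
equivalent, and their spectra coincide apart from finitely many points.
\end{theorem}

\begin{theorem}
\label{thm:alg}
Let $\cH$ be an analytic deformation of $\cH_0$. In case {\rm J} assume
that $g$ and $h$ are not both in $\Z+\frac12$. The following are
equivalent.
\begin{itemize}
\item[\rm(a)] There is a non-zero polynomial $F$ in two variables such that
$F(n,E_n)=0$ for infinitely many $n$.
\item[\rm(b)] $\cH$ is Darboux equivalent to $\cH_0$ plus a constant.
\item[\rm(c)] $R$ is rational, and all but finitely many eigenfunctions
have the form $\phi_0(x)P(\eta)/\xi(\eta)$, with a fixed polynomial $\xi$
and polynomials $P$ whose degrees exhaust all but finitely many
non-negative integers.
\end{itemize}
\end{theorem}

Condition (c) says that the $P$ are exceptional Laguerre or Jacobi
polynomials in the sense of \cite{gfgm}. They are orthogonal for the weight
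$\phi_0^2\,\xi^{-2}dx$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From one spectrum to the monodromy}
\label{monodromy}

Throughout, $E=k^2$, $|k|$ is large, and a {\em solution\/} means a
solution of $\cH\varphi=E\varphi$. The letters $C,K,\varepsilon$ denote
positive constants independent of $k$, and $O(k^{-\infty})$ means
$O(k^{-m})$ for every $m$. We use the following form of Carlson's theorem
\cite[Ch.~6]{boas}.
\begin{itemize}
\item[(C)] Let a function be holomorphic and of exponential type in a
closed half plane, and bounded on the boundary line. If it decays
exponentially along one half of that line, it vanishes identically.
\end{itemize}

\medskip\noindent
{\bf half-turns}.
Fix $\delta>0$ such that $V$ has no non-real singularity in
$|\Im x|\le2\delta$. In case L fix also $\rho>2\delta$ such that $V$ is
holomorphic for $|x|\ge\rho$. The potential is even about each end point.
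Hence the following operators act on the two dimensional space of
solutions:
\begin{itemize}
\item $(M_0\varphi)(x)=\varphi(-x)$, with $\varphi$ continued inside the
strip, passing above $0$;
\item (J) $(M_1\varphi)(x)=\varphi(\pi-x)$, with $\varphi$ continued inside
the strip, passing above $\frac{\pi}{2}$;
\item (L) $(M_\infty\varphi)(x)=\varphi(-x)$, with $\varphi$ continued
through the upper half of $|x|>\rho$.
\end{itemize}
We call them {\em half-turns}. They reverse the sign of the Wronskian $W$,
so $\det M=-1$ and $M^{-1}=M-\tr M$. In terms of Cauchy data at a fixed
point they are entire in $E$ and $O(e^{C|k|})$, by Gronwall's inequality.
The local exponents give
\begin{equation}
  t_0\eqdef\tr M_0=2i\sin\pi g,\qquad t_1\eqdef\tr M_1=-2i\sin\pi h .
\end{equation}
An eigenfunction of $\cH$ is an eigenvector of $M_0$ with eigenvalue
$e^{i\pi g}$. In case J it is also an eigenvector of $M_1$ with eigenvalue
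$e^{-i\pi h}$. We write
\begin{equation}
  \mathsf{C}(\lambda,t)\eqdef
  \begin{pmatrix}0&\lambda^{-1}\\ \lambda&t\end{pmatrix}.
\end{equation}

A linear map from the solutions for $\cH_1$ to those for $\cH_2$ will be
called {\em nearly scalar at $x$\/} if its matrix in the data
$\bigl(\varphi(x),\varphi'(x)/k\bigr)$ is a scalar multiple of $1+O(1/k)$.
The aim of this section is the following statement.

\begin{proposition}
\label{prop:G}
Under the hypotheses of Theorem~\ref{thm:pair} there is a family $G(E)$ of
linear maps from the solutions for $\cH_1$ to the solutions for $\cH_2$,
with these properties. It is meromorphic in $E\in\mathbb{C}$, not
identically zero, and commutes with the half-turns. At every point $x$ of
some interval it is nearly scalar for all large $E$ outside a discrete set.
In case {\rm L} it maps the solutions recessive at $+\infty$ and at
$i\infty$ to solutions of the same kind.
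\end{proposition}

\noindent
{\bf WKB period}.
The Riccati equation $u'+u^2=V-k^2$ has a unique formal solution
\begin{equation}
  \hat{u}(x,k)=ik+\sum_{m\ge1}s_m(x)(ik)^{-m},
\end{equation}
whose coefficients are differential polynomials in $V$. In case J let
$\gamma$ be the segment from $i\delta$ to $i\delta+\pi$. In case L fix
$X>\rho$, and let $\gamma$ be the positively oriented boundary of the
rectangle $|\Re x|\le X$, $\delta\le\Im x\le X$. Define the formal series
\begin{equation}
  \Pi(k)\eqdef\int_\gamma\hat{u}\,dx=
  \begin{cases}i\pi k+O(1/k)&\text{(J)},\\ O(1/k)&\text{(L)}.\end{cases}
\end{equation}
It is odd in $k$, because
$\hat{u}(k)+\hat{u}(-k)=-\partial_x\log\bigl(\hat{u}(k)-\hat{u}(-k)\bigr)$
has zero period.

\begin{lemma}
\label{lem:U}
Let $V$ be holomorphic near a compact set $\cK\supset\gamma$. There is a
function $U(x,k)=ik+O(1/k)$ on $\cK$, with asymptotic series $\hat{u}$ and
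$\pi$-periodic in case {\rm J}, such that
\begin{equation}
  U'+U^2=V-k^2+\sm .
\end{equation}
Put $\Pi^*(k)\eqdef\int_\gamma U\,dx$. If two potentials have the same
series $\Pi$, then $\Pi_1^*-\Pi_2^*=\sm$. If $\Pi$ converges for large
$|k|$, then $\Pi^*-\Pi=\sm$.
\end{lemma}

\begin{proof}
Let $V$ be holomorphic and bounded in the $r$-neighbourhood of $\cK$. Put
$u_0=ik$ and $u_{j+1}=ik\bigl(1+(u_j'-V)/k^2\bigr)^{1/2}$. Then
\[
  u_{j+1}-u_j=-\frac{(u_j-u_{j-1})'}{u_{j+1}+u_j}.
\]
Given $N$, shrink the neighbourhood by $r/4N$ at each of the first $N$
steps and apply Cauchy's inequality. There is a constant $C_0$ such that,
for $|k|\ge C_0N$, each difference is at most half the preceding one. So
$u_N$ is holomorphic in $(x,k)$ there, $u_N=ik+O(1/k)$, and
\[
  u_N'+u_N^2-V+k^2=(u_N-u_{N-1})'=O(2^{-N})\quad\text{on }\cK ,
\]
uniformly in $N$. Take $U=u_N$ with $N=\lfloor|k|/2C_0\rfloor$.

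For fixed $m$, both $u_m-\hat{u}$ and $u_{m+1}-u_m$ are $O(k^{-m-1})$ in
the $\frac34r$-neighbourhood. Starting the geometric estimate at the index
$m$ gives $U-u_m=O(k^{-m-1})$. Hence $U$ has the asymptotic series
$\hat{u}$.

Suppose $\Pi_1=\Pi_2$. The difference of the two integrals
$\int_\gamma u_N\,dx$ is holomorphic and uniformly bounded in
$|k|\ge C_0N$, and it is $O(k^{-N-1})$ at infinity. By the Schwarz lemma it
is $O(2^{-N})$ for $|k|\ge2C_0N$. If $\Pi$ converges, the same argument
applies to $\int_\gamma u_N\,dx-\Pi$.
\end{proof}

Call a polygonal path $x(s)$ in $\cK$, of bounded length and parametrised
by arc length, {\em progressive\/} if $\Re(ik\dot{x})\ge-K$. For a solution
$\varphi$, the function $v=\varphi'/\varphi-U$ satisfies
$v'=-(2U+v)v+\sm$. Suppose $v=O(1/k)$ at the start of a progressive path.
Variation of constants, together with a continuity argument keeping
$v=O(1/k)$, gives
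\begin{equation}
  |v(x(s))|\le2\,|v(x(0))|\,e^{-2\Re(ik(x(s)-x(0)))}
  +Ce^{-\varepsilon|k|}.
  \label{compare}
\end{equation}
In particular, after normalisation, $\varphi\approx e^{ikx}$ along the
path. Here $\approx$ means that the values and the first derivatives agree
up to factors $1+O(1/k)$.

\medskip\noindent
{\bf trigonometric DPT}.
The operator $T=M_0^{-1}M_1$ is the translation
$\varphi(x)\mapsto\varphi(x+\pi)$ along the line $\Im x=\delta$. Put
$\Delta(E)=\tr T$. For $|\Im k|\le K$ the segment $\gamma$ is progressive
for both $k$ and $-k$. Apply \eqref{compare} to the two solutions with
$\varphi'/\varphi=U(x,\pm k)$ at $x=i\delta$. They are eigenvectors of $T$
up to errors $\sm$, and $\det T=1$. Therefore
\begin{equation}
  \Delta(k^2)=2\cosh\Pi^*(k)+\sm,\qquad|\Im k|\le K .
  \label{Delta}
\end{equation}
At an eigenvalue $E_n=k_n^2$ we have $\Delta=2\cos\pi(g+h)$. Also
$k_n=2n+g+h+O(1/n)$ by \eqref{minmax}. The zeros of
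$\cosh z-\cos\pi(g+h)$ are at most double, so
\begin{equation}
  \Pi^*(k_n)=i\pi(2n+g+h)+O(n^{-\infty}).
  \label{quantJ}
\end{equation}
A large common eigenvalue of $\cH_1$ and $\cH_2$ has the same index $n$ for
both. Infinitely many of them therefore force $\Pi_1=\Pi_2$. By
Lemma~\ref{lem:U} and \eqref{Delta}, $\Delta_1-\Delta_2$ then decays
exponentially on the real $k$ axis. By (C),
\begin{equation}
  \Delta_1=\Delta_2 .
  \label{DD}
\end{equation}
Proposition~\ref{prop:G} in case J is now part (i) of the next lemma.

\begin{lemma}
\label{lem:J}
Assume \eqref{DD} and one of the following:
\begin{itemize}
\item[\rm(i)] $g+h\notin\Z$ and $g-h\notin\Z$;
\item[\rm(ii)] $\Delta_1=2\cos\pi k$, and $g,h$ are not both in
$\Z+\frac12$.
\end{itemize}
Then a family $G(E)$ as in Proposition~\ref{prop:G} exists.
\end{lemma}

\begin{proof}
Fix $x_0\in(0,\frac{\pi}{2})$ and take $\Re k\ge0$. Paths going vertically
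downwards are then progressive.

Let first $|\Im k|\ge1$. One of the two directions along $\gamma$ is
progressive. By \eqref{compare}, the Riccati flow over one period in that
direction maps the disc $|v|\le1/|k|$ into itself. A fixed point gives a
solution $\psi$ with
\[
  T\psi=\lambda\psi,\qquad\lambda=e^{i\pi k}\bigl(1+O(1/k)\bigr).
\]
Descending from the line $\Im x=\delta$ to $\pm x_0$, we obtain
\begin{equation}
  \psi\approx e^{ikx},\qquad M_0\psi\approx e^{-ikx}\qquad\text{at }x_0 .
  \label{basisJ}
\end{equation}
We have $M_1\psi=\lambda M_0\psi$. Given the traces and determinants, the
matrices in the basis $(\psi,M_0\psi)$ are therefore
\[
  M_0=\mathsf{C}(1,t_0),\qquad M_1=\mathsf{C}(\lambda,t_1).
\]
The number $\lambda$ is the same for both Hamiltonians, since it is the
root of $\lambda+\lambda^{-1}=\Delta$ on a prescribed side of the unit
circle. So the map $\psi_1\mapsto\psi_2$, $M_0\psi_1\mapsto M_0\psi_2$
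commutes with the half-turns. It is nearly scalar by \eqref{basisJ}. Any
map commuting with the half-turns sends $\psi_1$ to a multiple of $\psi_2$,
and is thus a multiple of this one.

Commutation with the half-turns is a linear system with coefficients entire
in $E$. We have shown that its solution space is one dimensional on an open
set of $E$. Cramer's rule gives a meromorphic solution $G(E)$, not
identically zero, on all of $\mathbb{C}$. It remains to show that $G$ is
nearly scalar for $|\Im k|\le1$.

In this strip let $\psi$ be the solution with $\psi=e^{ikx}$ and
$\psi'=ik\psi$ at $x=i\delta$. Both horizontal directions are progressive.
So \eqref{basisJ} holds again, and $M_1\psi\approx q\,e^{-ikx}$ at $x_0$,
where $q=e^{i\pi k}$. In the basis $(\psi,M_0\psi)$, for both Hamiltonians,
\begin{equation}
  M_0=\mathsf{C}(1,t_0),\qquad M_1=\mathsf{C}(q,t_1)+O(1/k).
  \label{model}
\end{equation}
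The model matrices $\mathsf{C}(1,t_0)$ and $\mathsf{C}(q,t_1)$ commute only
if $q=\pm1$ and $t_1=qt_0$. This requires $g+h\in\Z$ or $g-h\in\Z$. When
they do not commute, only scalars commute with both. Since $q$ ranges over
a compact set, it follows under (i) that the matrix of $G$ in the two bases
is a multiple of $1+O(1/k)$. This proves the lemma under (i).

Assume (ii), with $g+h$ or $g-h$ an integer. Then neither $g$ nor $h$ lies
in $\Z+\frac12$, so each of $M_0,M_1$ has two distinct eigenvalues. The
preceding argument applies outside discs of a fixed small radius about the
integers $k_0$ at which the model matrices commute. In such a disc,
diagonalise $M_0$ by a constant change of basis and write
$M_1=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$. The entries
are holomorphic in $k$. The equations $\tr M_1=t_1$ and $\tr T=\Delta$
express $a$ and $d$ as non-constant affine functions of $\Delta$. Hence
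$a$, $d$ and $bc=ad+1$ are the same for $\cH_1$, for $\cH_2$ and for the
model, whose $\Delta$ is $q+q^{-1}=2\cos\pi k$.

As a quadratic polynomial in $\Delta$, the product $bc$ has simple roots,
because it vanishes exactly when $a$ is an eigenvalue of $M_1$. So in the
disc $bc$ has a double zero at $k_0$ and no other zero. In the model both
$b$ and $c$ vanish at $k_0$, each therefore simply. By \eqref{model} and
Rouch\'e's theorem, the entry $b$ of either Hamiltonian has exactly one
zero in the disc, and this zero must be $k_0$. Thus $b_2/b_1$ is
holomorphic in the disc. It is $1+O(1/k)$ on the boundary, hence also
inside. For $k\ne k_0$ the map $G$ is a multiple of
$\operatorname{diag}(b_2/b_1,1)$, and so it is nearly scalar.
\end{proof}

\noindent
{\bf radial oscillator}.
Put $\nu=\frac12\bigl(E-R(\infty)+1\bigr)$ and $w=e^{i\pi\nu}$. The point
$x=\infty$ is an irregular singular point. There are unique solutions,
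entire in $E$, such that as $x\to\infty$ \cite{sibuya,olver}
\begin{equation}
  f\sim x^{\nu-1}e^{-x^2/2}\ \ \bigl(|\arg x|<\tfrac{3\pi}{4}\bigr),\qquad
  y\sim x^{-\nu}e^{x^2/2}\ \
  \bigl(-\tfrac{\pi}{4}<\arg x<\tfrac{5\pi}{4}\bigr).
  \label{fy}
\end{equation}
They are recessive at $+\infty$ and at $i\infty$ respectively. The solution
$wM_\infty y$ has the same asymptotic form as $y$ in
$-\frac{5\pi}{4}<\arg x<\frac{\pi}{4}$. Hence
\begin{equation}
  y-wM_\infty y\quad\text{is a multiple of }f .
  \label{stokes}
\end{equation}
Define
\begin{equation}
  \tau(E)\eqdef\tr M_\infty,\qquad
  \Lambda(E)\eqdef\frac{W(f,M_0f)}{W(f,M_\infty f)} .
\end{equation}
Complex conjugation replaces each $M$ by $M^{-1}=M-\tr M$. Thus
$\Lambda(\bar{E})=\overline{\Lambda(E)}$.

\smallskip
{\em Step 1: estimates.}
Let $\varphi=y$ if $0\le\arg k\le\frac{\pi}{4}$, and $\varphi=f$ if
$\frac{\pi}{4}\le\arg k\le\frac{\pi}{2}$. We approach the corner $X+iX$ of
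$\gamma$ from infinity, along the vertical ray for $y$ and along the
horizontal ray for $f$. On this ray $|V-E|$ is comparable to $|E|+|x|^2$,
and the argument of $E-V$ (for $y$) or of $V-E$ (for $f$) is at most
$\frac{3\pi}{4}$ in modulus. The Liouville-Green approximation
\cite[Ch.~6]{olver} therefore applies, with relative error $O(k^{-2})$. It
gives $\varphi'/\varphi=ik+O(1/k)$ on the last unit segment of the ray.
There $\Re(ik\dot{x})\ge|k|/\sqrt2$, so \eqref{compare} gives $v=\sm$ at
the corner.

For $0\le\arg k\le\frac{\pi}{2}$, every path moving leftwards or downwards
is progressive. Hence $v=\sm$ on all of $\gamma$ and on the two segments
which descend from $\gamma$ to $\pm X$. The solution $M_\infty\varphi$ is
obtained by continuation over the top of the rectangle, and $M_0\varphi$ by
continuation along its bottom. After normalising $\varphi$, we conclude
that at $x=X$
\begin{equation}
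  \varphi\approx e^{ikx},\qquad M_\infty\varphi\approx e^{-ikx},\qquad
  M_0\varphi=e^{-\Pi^*}M_\infty\varphi\cdot\bigl(1+\sm\bigr).
  \label{basisL}
\end{equation}
The last relation holds for the values and for the first derivatives.

Now let $\Re E\ge0$. By \eqref{basisL}, the logarithmic derivatives of $y$
and $M_\infty y$ at $X$ are $\pm ik+O(1/k)$ when $\Im E\ge0$. The same
holds when $\Im E\le0$, because complex conjugation exchanges the lines
spanned by these two solutions. So $(y,M_\infty y)$ is a basis. In this
basis
\begin{equation}
  M_\infty=\mathsf{C}(1,\tau),\qquad
  M_0=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
  a+d=t_0,\quad ad-bc=-1 .
  \label{matL}
\end{equation}
The entries are holomorphic in $E$. They are $O(e^{C|k|})$, since $M_0$ and
$M_\infty^{\pm1}$ obey such a bound in Cauchy data. From \eqref{stokes} we
get
\begin{equation}
  \Lambda=\frac{c+(a-d)w-bw^2}{1-\tau w-w^2}.
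  \label{Lambda}
\end{equation}
By \eqref{basisL}, $c=e^{-\Pi^*}+\sm$ for $0\le\arg k\le\frac{\pi}{4}$.
For real $k>0$ the two basis vectors have comparable size, and so
\begin{equation}
  a=\sm,\qquad d=t_0+\sm,\qquad b=e^{\Pi^*}+\sm .
  \label{realk}
\end{equation}

\smallskip
{\em Step 2: the spectrum determines $\Lambda$.}
At $E_n=k_n^2$ the solution \eqref{stokes} is an eigenvector of $M_0$ with
eigenvalue $e^{i\pi g}$. Thus $a-bw=e^{i\pi g}$, and \eqref{realk} gives
\begin{equation}
  w(E_n)\,e^{\Pi^*(k_n)}=-e^{i\pi g}+O(n^{-\infty}).
  \label{quantL}
\end{equation}
The ratio $w_1/w_2$ is constant and $\Pi^*=O(1/k)$. Hence infinitely many
common eigenvalues force
\begin{equation}
  w_1=w_2,\qquad\Pi_1=\Pi_2 .
  \label{wPi}
\end{equation}
From here on we use only \eqref{wPi}. For $K$ large enough we have
\begin{equation}
  \Lambda(k^2)=e^{-\Pi^*(k)}+\sm,\qquad\Re k\ge0,\quad\Im k\ge K .
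  \label{LamAs}
\end{equation}
For $\arg k\ge\frac{\pi}{4}$ this is \eqref{basisL}. For
$\arg k\le\frac{\pi}{4}$ it follows from \eqref{Lambda}, because
$|w|=e^{-\pi\Re k\,\Im k}\le e^{-\pi K|k|/\sqrt2}$ outweighs the factors
$e^{C|k|}$. By Lemma~\ref{lem:U} and complex conjugation,
$\Lambda_1-\Lambda_2$ is holomorphic and $\sm$ in the whole half plane
$\Im k\ge K$. By (C), $\Lambda_1=\Lambda_2$.

\smallskip
{\em Step 3: $\Lambda$ determines the half-turns.}
By \eqref{Lambda}, the identity $\Lambda_1=\Lambda_2$ reads
\begin{align}
  &\bigl(c_1+(a_1-d_1)w-b_1w^2\bigr)(1-\tau_2w-w^2)\nonumber\\
  &\qquad=\bigl(c_2+(a_2-d_2)w-b_2w^2\bigr)(1-\tau_1w-w^2).
  \label{polyw}
\end{align}
We claim that it holds coefficient by coefficient in $w$. Write the
difference of the two sides as $\sum_jp_j(E)w^j$, where each $p_j$ is
holomorphic and $O(e^{C|k|})$ in $\Re E\ge K$. Suppose that $p_j$ is the
first coefficient which does not vanish identically. Then
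$p_j=O(|w|e^{C|k|})$ for $\Im E\ge0$, and $|w|=e^{-\pi\Im E/2}$. So
$p_je^{-2C\sqrt{E}}$ is bounded in $\Re E\ge K$ and decays exponentially in
$|E|$ along the upper half of the boundary. This contradicts (C).

The coefficients of $w^0$, $w^4$ and $w^1$ in \eqref{polyw} give
\[
  c_1=c_2,\qquad b_1=b_2,\qquad
  c_1(\tau_1-\tau_2)=(a_2-d_2)-(a_1-d_1).
\]
By \eqref{realk}, $\tau_1-\tau_2$ decays exponentially on the real $k$
axis, so $\tau_1=\tau_2$ by (C). Then $a_1-d_1=a_2-d_2$. Hence the matrices
\eqref{matL} are the same for the two Hamiltonians.

\smallskip
{\em Step 4: the family $G$.}
Define $G(E)$ by $f_1\mapsto f_2$ and $M_\infty f_1\mapsto M_\infty f_2$.
It is meromorphic in $E$, and it commutes with $M_\infty$ because
$\tau_1=\tau_2$. It satisfies $G(\bar{E})=\overline{G(E)}$. By
\eqref{basisL} it is nearly scalar at $X$ for $\Re E\le0$.

For large $E$ with $\Re E\ge0$, consider the map $y_1\mapsto y_2$,
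$M_\infty y_1\mapsto M_\infty y_2$. By Step 3 it commutes with both
half-turns. By \eqref{stokes} and $w_1=w_2$ it sends $f_1$ to a multiple of
$f_2$. So, outside a discrete set, $G$ is a multiple of this map. Therefore
$G$ commutes with $M_0$ and sends $y_1$ to a multiple of $y_2$. By analytic
continuation both properties hold for all $E$. By \eqref{basisL}, $G$ is
nearly scalar at $X$ for $\Re E\ge0$ as well. Since $X>\rho$ was arbitrary,
Proposition~\ref{prop:G} is proved in case L. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Darboux transformations \& exceptional polynomials}
\label{darboux}

\begin{lemma}
\label{lem:darboux}
If a family $G(E)$ as in Proposition~\ref{prop:G} exists, then $\cH_1$ and
$\cH_2$ are Darboux equivalent.
\end{lemma}

\begin{proof}
Let $\mathsf{G}(x,E)$ be the matrix of $G(E)$ in the Cauchy data
$(\varphi,\varphi')$ at $x$. Fix $x_0$ in the interval of
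Proposition~\ref{prop:G}. The matrix
$\mathsf{G}(x_0,E)/\mathsf{G}_{11}(x_0,E)$ is meromorphic in $E$. It is
bounded at infinity because $G$ is nearly scalar. Hence it is rational.
After multiplying $G$ by a scalar function of $E$, we may assume that
$\mathsf{G}(x_0,E)$ is a polynomial in $E$.

Then $\mathsf{G}(x,E)$ is entire in $E$ for every $x$. Its determinant is a
polynomial independent of $x$, since Wronskians are constant. As $G$ is
nearly scalar at $x$, the entries of $\mathsf{G}(x,E)$ are
$O(|\det\mathsf{G}|^{1/2})$. By Liouville's theorem they are polynomials in
$E$, of degree bounded independently of $x$. Thus
\begin{equation}
  G(E)\varphi=A(x,E)\varphi+B(x,E)\varphi',\qquad
  A=\sum_jA_j(x)E^j,\quad B=\sum_jB_j(x)E^j ,
\end{equation}
with finite sums.

We show that $A_j$ and $B_j$ are admissible. Commutation with the
half-turns means that $A$ and $B$ continue as single-valued functions, with
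$A$ even and $B$ odd about each end point. At a finite end point they grow
at most like a power, because it is a regular singular point. So they are
meromorphic there, and in case J they are $\pi$-periodic. In case L the map
$G$ is diagonal in the bases $(f,y)$, and also in the bases
$(f,M_\infty y)$. By \eqref{fy} the exponential factors cancel in
$\mathsf{G}$. So $\mathsf{G}$ grows at most like a power in
$|\arg x|\le\frac{\pi}{2}$, and by parity in all directions. Hence $A$ and
$B$ are meromorphic at $x=\infty$.

The differential operator $\cA=\sum_j(A_j+B_j\partial_x)\cH_1^{\,j}$ is
non-zero and acts as $G(E)$ on the solutions. Therefore
$\cA\cH_1=\cH_2\cA$. This relation forces the leading coefficient of $\cA$
to be constant. Since $\cA$ is invariant under $x\mapsto-x$, its order is
even.

We factorise $\cA$ by the standard argument \cite{oblomkov,gfgm}. If its
order is zero, then $\cH_1=\cH_2$. Otherwise $\ker\cA$ is invariant under
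$\cH_1$ and contains some $\varphi\neq0$ with
$\cH_1\varphi=\lambda\varphi$. Thus
$A(x,\lambda)\varphi+B(x,\lambda)\varphi'=0$. If $B(x,\lambda)\equiv0$,
then $A(x,\lambda)\equiv0$, so $\cA$ has the right factor $\cH_1-\lambda$,
which we drop. If not, then
$u=\varphi'/\varphi=-A(x,\lambda)/B(x,\lambda)$ is odd and admissible, and
$\cA=\cA'(\partial_x-u)$. The operator $\cA'$ intertwines the partner
\eqref{step} of $\cH_1$ with $\cH_2$. It again has admissible coefficients
and a definite parity, so we may repeat the argument. The process ends
after an even number of steps.
\end{proof}

\noindent
{\bf proof of Theorem~\ref{thm:pair}}.
Darboux equivalence follows from Proposition~\ref{prop:G} and
Lemma~\ref{lem:darboux}. Let $\cA$ be the product of the operators
$\partial_x-u$ along a chain joining two Darboux equivalent analytic
deformations. For all but finitely many $E$ it is a bijection between the
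solution spaces. It commutes with the half-turns, and in case L it
preserves Gaussian decay and Gaussian growth.

For large real $E$, the half-turns at the finite end points are not scalar,
by \eqref{model} and \eqref{basisL}. So the boundary condition at such a
point says exactly that the solution is an eigenvector of the half-turn,
with eigenvalue $e^{i\pi g}$ or $e^{-i\pi h}$. Hence, for large $E$, the
operator $\cA$ maps the eigenfunctions of $\cH_1$ onto those of $\cH_2$.
\qed

\medskip\noindent
{\bf proof of Theorem~\ref{thm:alg}}.
We first prove (a)$\Rightarrow$(b). By (a), for infinitely many $n$ we have
$n=\sigma(k_n)$, where $\sigma$ is one fixed algebraic function, given by a
convergent Puiseux series at $k=\infty$.

{\em Case\/} J. By \eqref{quantJ} the series $\Pi$ equals
$i\pi(2\sigma+g+h)$. So it converges and is algebraic. By
Lemma~\ref{lem:U}, \eqref{Delta} and (C), applied in a half plane
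$\Im k\ge K$, we obtain
\[
  \Delta(E)=2\cos\pi\Phi(E),\qquad\Phi\eqdef\Pi/(i\pi).
\]
This identity persists under analytic continuation of the algebraic
function $\Phi$. Since $\Delta$ is entire, $\Phi$ has no pole at finite
$E$, and every branch has the form $\pm\Phi+2m$ with $m\in\Z$. The maps
$t\mapsto\pm t+2m$ which occur in this way form a finite group. It contains
$t\mapsto-t$, because $\Pi$ is odd in $k$. Being finite, it contains no
non-trivial translation, so it consists of $t\mapsto\pm t$ only. Thus
$\Phi^2$ is a polynomial in $E$. As $\Phi\sim k$, we get $\Phi^2=E-\beta$
for a constant $\beta$, which is real because $\Delta$ is real on the real
axis.

So $\cH-\beta$ has $\Delta=2\cos\pi k$. The same is true of $\cH_0$, since
$V_0$ is holomorphic in the upper half plane and vanishes at $i\infty$.
Lemma~\ref{lem:J}(ii) and Lemma~\ref{lem:darboux} give (b).

{\em Case\/} L. By \eqref{quantL},
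\[
  \nu(E_n)+\Pi^*(k_n)/(i\pi)=2m_n+g+1+O(n^{-\infty}),\qquad m_n\in\Z .
\]
By \eqref{minmax} the difference $m_n-n$ is bounded, so it is constant
along a subsequence. Hence the series $\Pi$ converges. Its coefficients in
powers of $(ik)^{-1}$ are real, by the symmetry $x\mapsto-\bar{x}$. From
\eqref{LamAs}, Lemma~\ref{lem:U} and complex conjugation we get
$\Lambda-e^{-\Pi}=\sm$ in a half plane $\Im k\ge K$. By (C),
$\Lambda(k^2)=e^{-\Pi(k)}$ for all large $k$. The left hand side is even in
$k$, while $\Pi$ is odd and $O(1/k)$. Therefore $\Pi=0$.

The Hamiltonian $\cH_0+R(\infty)$ also has $\Pi=0$, since $V_0$ is
holomorphic inside $\gamma$, and it has the same $w$ as $\cH$. So
\eqref{wPi} holds. Steps 2--4 and Lemma~\ref{lem:darboux} give (b).

\smallskip
Next we prove (b)$\Rightarrow$(c). Follow the chain from $\cH_0+\beta$ to
$\cH$. We show by induction that each potential in it has three properties:
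it is rational in $\eta$; its solutions are meromorphic in the half planes
$\pm\Im x>0$; and in case J it tends to $\beta$ as $\eta\to\infty$.

Suppose that this holds before the step \eqref{step}. The function $u$ is
the logarithmic derivative of a solution and is meromorphic near the real
axis. So it is meromorphic in $\mathbb{C}$. In case L it is also
meromorphic at infinity, hence rational in $x$. In case J it is
$\pi$-periodic, so it comes from a Floquet solution at the regular singular
points $e^{2ix}=0,\infty$. It has finite limits there, and is therefore
rational in $e^{2ix}$.

The new potential differs from the old one by the even function $-2u'$.
This gives the first and third properties. For $E\ne\lambda$ the new
solutions are the functions $(\partial_x-u)\varphi$, which are meromorphic
in the two half planes. The non-real poles of the new potential are thus
regular singular points with trivial monodromy for $E\ne\lambda$. By
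continuity the monodromy is trivial for $E=\lambda$ too, which gives the
second property.

Thus $R$ is rational, and $\phi_0^{-1}\cA\,\phi_0$ is a differential
operator in $\eta$ with rational coefficients. Let $\xi$ be their common
denominator. As in the proof of Theorem~\ref{thm:pair}, all but finitely
many eigenfunctions of $\cH$ are images under $\cA$ of those of $\cH_0$.
They have the form $\phi_0P/\xi$, with eigenvalues $\cE_n+\beta$. Letting
$\eta\to\infty$ in the differential equation shows that any solution of
this form has
\begin{equation}
  E=\cE_{\ell}+R(\infty),\qquad\ell=\deg P-\deg\xi ,
  \label{degree}
\end{equation}
where $\cE_\ell$ is given by the formula of section~\ref{setting}. Since
$\ell\ge-\deg\xi$, it follows that $\ell-n$ is constant for large $n$.
This proves (c).

\smallskip
Finally, assume (c). The limit $\eta\to\infty$ shows that $R(\infty)$ is
finite and that \eqref{degree} holds. By \eqref{minmax}, the integer $\ell$
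which belongs to the $n$-th eigenfunction differs from $n$ by a bounded
amount. So $E_n=\cE_{n+j}+R(\infty)$ for one $j$ and infinitely many $n$.
This is (a). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Comments}

An analytic deformation of the radial oscillator, or of the DPT potential
with $g\pm h\notin\Z$, is determined by any infinite set of its levels up
to finitely many Darboux transformations. The seed functions of these
transformations are common eigenvectors of the half-turns, as are the
eigenstates and virtual states used in \cite{os25}. So the method which
produces the exceptional polynomials accounts for all isospectrality in
this class. In particular, the question of \cite{cv} has the following
answer for potentials analytic in $x^2$ in the sense of
section~\ref{setting}: an equidistant spectrum forces a rational potential
solved by exceptional Laguerre polynomials.

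The proofs use the levels only through \eqref{quantJ} and \eqref{quantL}.
It is therefore enough in Theorem~\ref{thm:pair} that infinitely many
levels agree up to errors $O(n^{-\infty})$.

The main hypotheses cannot be dropped. The couplings must be fixed, since
the DPT spectrum depends only on $g+h$. Analyticity in $x$ cannot replace
analyticity in $\eta$, as the analytic potentials isospectral to the
Dirichlet problem on an interval show \cite{pt}. Analyticity at
$\eta=\infty$ is needed in case L. For $g\in\Z+\frac12$ and $t>0$, the
Abraham-Moses potential \cite{am}
\[
  V_0-2\,\partial_x^2\log\Bigl(1+t\int_0^x\phi_0(s)^2\,ds\Bigr)
\]
has the spectrum of $V_0$. Its function $R$ is holomorphic near
$[0,\infty)$ and decays exponentially, so it is not rational.

Three cases are not settled here. For two general DPT deformations with
$g+h$ or $g-h$ an integer, we have proved only \eqref{DD}. When $g$ and $h$
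are both in $\Z+\frac12$, the argument shows that an algebraic spectrum
forces $\Delta=2\cos\pi\sqrt{E-\beta}$, but it does not classify the
potentials. In that case there are isospectral deformations with any number
of continuous parameters \cite{gfgm2,gegen}. Lastly, on the full line we
reach only even potentials, through case L with $g=0$ and $g=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
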